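\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Unfriendly colorings by a maximality argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-coloring of a graph is unfriendly if no vertex shares its color with more than half of its neighbors. Conley and Tamuz proved that probability measure preserving Borel graphs of finite average degree have Borel unfriendly colorings off a null set. We give a short proof: take the parity of a maximal integer-valued function satisfying one integral inequality. The same argument gives their theorem on quasi-invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally finite graph on a set $X$, viewed as a symmetric irreflexive relation, and write $G_x$ for the set of neighbors of $x$. A coloring $c \colon X \to 2$ is \emph{unfriendly} if, for each $x$, at most half of the vertices in $G_x$ have the color $c(x)$. In a finite graph, any coloring with the fewest monochromatic edges is unfriendly. Compactness then gives existence for locally finite graphs \cite{AMP}, while without local finiteness there are counterexamples \cite{SM}.

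The measurable version of the problem was studied by Conley \cite{C}; see \cite{KM} for background. Let $G$ be a locally finite Borel graph on a standard probability space $(X,\mu)$. It is \emph{$\mu$-preserving} if it is covered by the graphs of countably many Borel involutions that preserve $\mu$. Its \emph{average degree} is $\int_X |G_x|\,d\mu$, which is twice its cost. A set of vertices is \emph{invariant} if it is a union of components. The purpose of this note is to give a simpler proof of the main theorem of \cite{CT}.

\begin{theorem}[Conley--Tamuz]\label{thm:invariant}
Let $G$ be a locally finite Borel graph on a standard probability space $(X,\mu)$. If $G$ is $\mu$-preserving and has finite average degree, then its restriction to some invariant conull Borel set has a Borel unfriendly coloring.
\end{theorem}

The proof also tolerates a small failure of invariance. The measure $\mu$ is \emph{quasi-invariant} if every null set lies in an invariant null Borel set. There is then a Borel \emph{Radon--Nikodym cocycle} $\rho \colon G \to (0,\infty)$, satisfying $\mu(f[D]) = \int_D \rho(x,f(x))\,d\mu$ for all Borel injections $f \colon D \to X$ that move points along edges.

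\begin{theorem}\label{thm:quasi}
Theorem~\ref{thm:invariant} remains true if, in place of assuming that $G$ is $\mu$-preserving, we assume that $\mu$ is quasi-invariant and that $\sum_{y \in G_x} |\rho(x,y)-1| \leq 1$ for almost every $x$.
\end{theorem}

This slightly extends \cite[Theorem 2]{CT}, where degrees are at most $d$ and $|\rho - 1| \leq 1/d$.

The finite argument does not apply directly, because the measure of the monochromatic edges need not attain its infimum, as an irrational rotation shows. Conley and Tamuz instead run a recoloring process, using a potential method from majority dynamics \cite{GO,TT,BCOTT}. They schedule the updates along independent sets that visit every vertex infinitely often. They prove that the process stabilizes by a telescoping sum and the Borel--Cantelli lemma, and then use the schedule to show that its limit is unfriendly.

We return to a single extremal choice, made among functions $h \colon X \to \N$ whose parity is the coloring. Changing colors now amounts to \emph{increasing} $h$, so we can ask for $h$ to be maximal in the pointwise order. Fatou's lemma and Zorn's lemma supply such an $h$, and maximality alone makes its parity unfriendly. There is no process to schedule or analyze.

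Two ingredients come from earlier work. The effect of recoloring an independent set is computed as in \cite{CT}, and the device for finding independent sets is that of \cite[Proposition 4.5]{KST}; both take a few lines and are included. The idea of replacing an unattained optimum by a maximal element of a partial order goes back to Bishop and Phelps \cite{BP} and Ekeland \cite{E}. Passing from colorings to integer-valued functions lets us do this without invoking their theorems.

Conley and Tamuz also obtain everywhere-defined Borel unfriendly colorings for bounded degree graphs of subexponential growth. That result uses the fact that their process does not depend on the measure, and we do not reprove it. Recently Pelayo-G\'omez \cite{P} found a locally finite Borel graph with no Borel unfriendly coloring. His example also shows that the condition on $\rho$ in Theorem~\ref{thm:quasi} cannot simply be dropped. As far as we know, the Borel question is still open for graphs of bounded degree.

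\section{Proofs}

We use measure preservation through two standard facts. First, every null set lies in an invariant null Borel set: enlarge it to a null Borel set and close under the involutions. Second, every bounded Borel $\varphi \colon G \to \R$ satisfies the double counting identity
\begin{equation}\label{eq:count}
\int_X \sum_{y \in G_x} \varphi(y,x)\,d\mu(x) = \int_X \sum_{y \in G_x} \varphi(x,y)\,d\mu(x).
\end{equation}
Indeed, if $T$ is one of the involutions and $\varphi$ is the indicator of a Borel set $\{(x,Tx) : x \in D\} \subseteq G$, this says $\mu(T[D]) = \mu(D)$. Every Borel subset of $G$ is a countable disjoint union of such sets, so the identity follows by linearity and dominated convergence.

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
For Borel $h \colon X \to \N$, let $s_h(x)$ be the number of $y \in G_x$ with $h(y) \equiv h(x) \pmod 2$, and put
\[
E(h) = \int_X (h + s_h)\,d\mu.
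\]
Note that $E(0)$ is the average degree, which is finite. Call $h$ \emph{admissible} if $E(h) \leq E(0)$. We identify functions that agree almost everywhere, which does not affect $E$, and order them by almost everywhere inequality.

\begin{claim}
There is a maximal admissible function.
\end{claim}

\begin{proof}[Proof of the claim]
The zero function is admissible, so by Zorn's lemma it suffices to bound a nonempty chain $\mathcal{C}$ of admissible functions. Choose $h_0 \leq h_1 \leq \cdots$ in $\mathcal{C}$ whose integrals tend to $\sup_{g \in \mathcal{C}} \int g\,d\mu \leq E(0)$. By monotone convergence, their limit $h$ is finite almost everywhere and has this supremum as its integral. It bounds $\mathcal{C}$, since a member of $\mathcal{C}$ that is below no $h_n$ is above $h$ with no larger integral, and so equals $h$. Off an invariant null set the integers $h_n(x)$ converge to $h(x)$, and so $s_{h_n}(x) \to s_h(x)$ by local finiteness. Thus $h$ is admissible by Fatou's lemma.
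\end{proof}

Fix a maximal admissible $h$, and let $U = \{x : 2s_h(x) > |G_x|\}$ be the set of vertices at which $h \bmod 2$ fails to be unfriendly.

\begin{claim}
$U$ is null.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $X$ is a Borel subset of $\R$. Each vertex lies in a rational interval $I$ containing none of its neighbors, so $U$ is covered by the countably many Borel sets
\[
B = \{x \in U \cap I : G_x \cap I = \emptyset\}.
\]
Fix one of them, and put $g = h + \ind_B$. For $(x,y) \in G$ let $\varphi(x,y) = \ind_B(x)(-1)^{h(x)+h(y)}$. No edge has both ends in $B$, and $B \subseteq U$. These two facts give, respectively,
\[
s_h(x) - s_g(x) = \sum_{y \in G_x} \bigl(\varphi(x,y) + \varphi(y,x)\bigr)
\quad\text{and}\quad
\sum_{y \in G_x} \varphi(x,y) \geq \ind_B(x).
\]
Integrating and using \eqref{eq:count}, we get
\begin{equation}\label{eq:gain}
E(h) - E(g) = 2\int_X \sum_{y \in G_x} \varphi(x,y)\,d\mu(x) - \mu(B) \geq 0.
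\end{equation}
Hence $g$ is admissible, and the maximality of $h$ forces $\mu(B) = 0$.
\end{proof}

On the complement of an invariant null Borel set containing $U$, the function $h \bmod 2$ is a Borel unfriendly coloring.
\end{proof}

The fact about null sets is exactly quasi-invariance, and \eqref{eq:count} was used only in \eqref{eq:gain}. To weaken the hypothesis we therefore need to revisit only that line.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
By the Lusin--Novikov theorem \cite[Theorem 18.10]{K}, $G$ is a countable disjoint union of graphs of Borel partial injections. So the proof of \eqref{eq:count} gives the same identity with $\rho(x,y)\varphi(x,y)$ as the summand on the right. For $h$, $B$, $g$ and $\varphi$ as above, \eqref{eq:gain} becomes
\begin{align*}
E(h) - E(g) &= \int_B \sum_{y \in G_x} \bigl(1+\rho(x,y)\bigr)\varphi(x,y)\,d\mu(x) - \mu(B)\\
&\geq \int_B \Bigl(2 - \sum_{y \in G_x} |\rho(x,y)-1|\Bigr)\,d\mu(x) - \mu(B) \geq 0.
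\end{align*}
Every other step is unchanged.
\end{proof}

\end{document}
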